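\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{remar}[prop]{Remark}
\newtheorem*{thm}{Theorem}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}\newcommand{\AAA}{\mathbb A}
\newcommand{\TT}{\mathbb T}\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}\newcommand{\JJ}{\mathcal J}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\U}{\mathrm U}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\nr}{\operatorname{nr}}
\newcommand{\len}{\operatorname{length}}\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rhobar}{\overline\rho}\newcommand{\Wbar}{\overline W}
\newcommand{\Lalg}{L_{\mathrm{alg}}}\newcommand{\ee}{\mathbf e}

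\begin{document}
\title{Ihara lifts and Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F27, 11F33, 11F67, 11F80}

\begin{abstract}
Let $f$ and $g$ be newforms of different weights and the same square-free
level $N>1$, and let $\lambda\mid\ell$ be a large prime. At every critical
point of their tensor product $L$-function, except the two nearest the
centre, we prove the lower bound for the length of the Selmer group that the
Bloch-Kato conjecture predicts, up to a term which vanishes if Vandiver's
conjecture holds for $\ell$. There is no ordinarity hypothesis, and no
condition on an auxiliary $L$-value or Fourier coefficient.

The proof uses congruences for a theta lift of $(f,g)$ to a definite
quaternionic unitary group, whose rank is determined by the critical point.
The main step is to show that this lift does not vanish modulo $\lambda$.
\end{abstract}
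\maketitle

\section{Introduction}
Ever since Ribet's work on cyclotomic fields, Selmer groups have been bounded
from below by showing that an $L$-value measures congruences between a form
with reducible Galois representation and other forms. For the tensor product
of newforms $f$ and $g$ of weights $k'>k\geq2$, this was done by B\"ocherer,
Dummigan and Schulze-Pillot \cite{BDS}, and by Agarwal and Klosin \cite{AK},
using Yoshida lifts. In \cite{BDS}, a large prime $\lambda$ dividing the
near-central value gives a non-zero element of a Selmer group. Among the
hypotheses are that the Atkin-Lehner signs of $f$ and $g$ agree, that
$\lambda$ is not a congruence prime for either, and that a second $L$-value
and a sum of squares of Fourier coefficients are prime to $\lambda$. The
non-vanishing of Yoshida lifts modulo $\lambda$ was later studied by Hsieh and
Namikawa \cite{HN}, and congruences for generic endoscopic lifts by Lemma and
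Ochiai \cite{LO}. As is pointed out in \cite{BDS}, forms of genus two cannot
reach the other critical values. Those values are the subject of this paper.

Let $f$ and $g$ be normalised newforms for $\Gamma_0(N)$, with $N>1$
square-free. The critical points come in pairs
$$t=\frac{k'+k-2}2+s,\qquad t^*=\frac{k'+k}2-s,\qquad 1\le s\le\frac{k'-k}2,$$
and $s=1$ is the near-central case. Put
$$\Lalg(t)=\frac{L(f\otimes g,t)}{\pi^{2t-(k-1)}\langle f,f\rangle},\qquad
\kappa_s=\prod_{i=1}^{s-1}\#K_{4i}(\ZZ),$$
and let $c(f)$ be the congruence number of $f$ (see \S2).

\begin{thm}
Let $2\le s\le(k'-k)/2$, and let $\lambda\mid\ell$ be a prime such that
\begin{enumerate}
\item[(H1)] $\ell\nmid N$ and $\ell>2k'+1$;
\item[(H2)] $\rhobar_f$ and $\rhobar_g$ are irreducible, and ramified at every
$p\mid N$;
\item[(H3)] every $p\mid N$ has order greater than $2s+2$ in $\FF_\ell^\times$.
\end{enumerate}
Then the Bloch-Kato Selmer groups $H^1_f(\QQ,A_\lambda(t))$ and
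$H^1_f(\QQ,A_\lambda(t^*))$ of $f\otimes g$ each have length at least
$$\ord_\lambda\bigl(c(f)\Lalg(t)\bigr)-\ord_\lambda(\kappa_s).$$
\end{thm}

The first term is exactly the conjectured length. The second does not depend
on $f$ or $g$. It is zero for $s\le3$, since $K_4(\ZZ)=K_8(\ZZ)=0$
\cite{Wb,DEKM}. It is zero for every $s$ if Vandiver's conjecture holds for
$\ell$ \cite[VI.10]{Wb}, in particular if $\ell<2^{31}$ \cite{HHO}. Hypothesis
(H2) is also made in \cite[Proposition 5.1]{BDS}, while (H1) and (H3) exclude
an explicit finite set of primes depending only on the weights and the level.
The Atkin-Lehner signs are arbitrary, $\lambda$ may be a congruence prime, and
neither form need be ordinary. For comparison, Wan \cite{Wa} proves lower
bounds when the form of higher weight has complex multiplication, and the Euler
system of \cite{KLZ} gives upper bounds for certain ordinary pairs. We do not
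prove the upper bound, and our method does not apply to $s=1$.

We lift $(f,g)$ to the unitary group $G$ of a definite quaternion hermitian
space of rank $n=s+1$. Lifts of this kind go back to Ihara and Ibukiyama
\cite{II}. The Galois representation of the lift is the sum of a twist of
$\rho_f\otimes\rho_g$ and $2s-1$ powers of the cyclotomic character. In
Sections 3 and 4 we bound its congruences by Selmer groups, using the methods
of Bella\"iche and Chenevier \cite{BC}. We single out the extreme character, as
is done for Harder's conjecture in \cite{ACIKY}, and account for the other
characters by the Mazur-Wiles theorem, as in \cite{SU}. Section 7 shows that
the Petersson norm of the lift is divisible by $\Lalg(t)$, and Section 8
deduces the congruences.

For this to be of use, the lift must be non-zero modulo $\lambda$. Forms on $G$
have no Fourier coefficients, so in Section 6 we use a period, which is a
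product of two triple product integrals involving a pair of CM forms. Auxiliary
CM forms play a similar part in \cite{Wa}. We reduce both integrals to toric
periods, by identities of the kinds found in \cite{RZ} and \cite{DHRV}, and
treat those by the method of Vatsal and Cornut \cite{CV,CH}. Root numbers would
prevent the toric periods from being simultaneously non-zero. We remove this
obstruction by multiplying by Eisenstein series of weight $2$, which is where
$s\ge2$ is needed.

The Galois representations for $G$ come from Shin's theorem \cite{Sh}. That
theorem assumes the twisted weighted fundamental lemma, a proof of which is
given in the preprint \cite{HD}.

\subsection{Definitions and notation}
Fix an isomorphism $\CC\simeq\overline\QQ_\ell$ inducing $\lambda$. Let
$E_\lambda$ be a sufficiently large finite extension of $\QQ_\ell$, with ring
of integers $O_\lambda$. Let $\OO=\overline\ZZ_\ell$, with residue field $\FF$.
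For $\OO$-modules, ``modulo $\lambda$'' means modulo the maximal ideal.

The representation $\rho_f$ over $O_\lambda$ is normalised so that a geometric
Frobenius at $p$ has trace $a_p(f)$. Put
$A_\lambda=\rho_f\otimes\rho_g\otimes E_\lambda/O_\lambda$ and
$W=(\rho_f\otimes\rho_g)(\frac{k'+k-2}2)$. The Selmer group $H^1_f$ of such a
divisible module consists of the classes that come, locally at each $p$, from an
unramified (for $p=\ell$, crystalline) class of the corresponding vector space
\cite{BK}. We write $[G]=G(\QQ)\backslash G(\AAA)$, $\ee(z)=e^{2\pi iz}$, and
$\nr$ for the reduced norm. Parabolic induction and Jacquet modules are
normalised unless we say otherwise. Throughout, (H1)--(H3) hold, and
$$n=s+1\ge3,\qquad e=\frac{k'-k}2-s\ge0,\qquad Z_s=\prod_{i=1}^{s-1}\zeta(1-2i).$$
Note that $2n\le k'$ and $\ell\ge17$.

\section{Critical values and the Bloch-Kato conjecture}
Let $\TT_f$ be the local component at $f$ of the $O_\lambda$-algebra generated
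by the $T_p$, $p\nmid N\ell$, on $S_{k'}(\Gamma_0(N))$. By (H2), the eigenforms
belonging to it are new, and have the same $U_p$-eigenvalues as $f$. A mod
$\ell$ form of weight $0<w<\ell$ is determined by its coefficients of index
prime to $\ell$ \cite{Ka}. Hence $\TT_f$ contains all the Hecke operators, and
is dual to the corresponding lattice of cusp forms. Let $\Delta_f$ generate the
ideal of elements of $\TT_f$ that kill every eigenform except $f$. We define
$c(f)$ to be its eigenvalue on $f$. Likewise we have $\TT_g$, $\Delta_g$ and
$c(g)$.

By multiplicity one \cite{FJ}, $c(f)$ generates the cohomology congruence
ideal. So by equation (3) and Lemma 3.2 of \cite{BDS}, the Bloch-Kato conjecture
predicts that $H^1_f(\QQ,A_\lambda(t))$ has length
$\ord_\lambda(c(f)\Lalg(t))$. The Selmer groups at $t$ and $t^*$ have the same
length. Indeed their coranks agree by the global Euler characteristic formula,
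$t$ being critical, and their quotients by the divisible parts are dual
\cite{Fl}. It is therefore enough to treat $t^*$.

For $p\nmid N\ell$ let $\alpha_p^{\pm1}$ and $\beta_p^{\pm1}$ be the unitarily
normalised Satake parameters of $f$ and $g$. Call $p$ \emph{generic} if it has
order greater than $2n$ modulo $\ell$, and none of $\alpha_p^2$, $\beta_p^2$,
$\alpha_p^2\beta_p^{\pm2}$ reduces to an element of $\FF_\ell$.

\begin{lem}\label{aux}
Fix a prime $q\mid N$.
\begin{enumerate}
\item $\Wbar$ is absolutely irreducible over $\QQ^{\mathrm{ab}}$.
\item There are odd generic primes $p_0\equiv3\pmod4$ and $r$ such that, in
$K=\QQ(\sqrt{-p_0})$, the primes $q$ and $\ell$ are inert, $r$ splits, and $2$
splits unless $q=2$.
\item Let $S$ be the set of primes dividing $Np_0r$. A newform of weight $k'$,
unramified outside $S$ and congruent to $f$, belongs to $\TT_f$. Likewise for $g$.
\item $\TT_f\otimes\TT_g$ is generated by the traces of the tensor product of
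the Galois representations over $\TT_f$ and $\TT_g$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Inertia at $q$ acts by non-trivial unipotent matrices. By Dickson's theorem
each projective image is $\mathrm{PSL}_2$ or $\mathrm{PGL}_2$ of a finite field.
The ratio of the two characters of $\rhobar_f|_{I_\ell}$ is the $\pm(k'-1)$-th
power of the standard tame character of order $\ell-1$ or $\ell+1$, and similarly
for $g$ with $k-1$ \cite[2.5, 2.6]{Ed}. By (H1), the two projective
representations are therefore not conjugate, even up to a field automorphism. By
Goursat's lemma their joint image over $\QQ^{\mathrm{ab}}$ is the product of the
two groups $\mathrm{PSL}_2$.

(2) The splitting conditions, and the condition that the order modulo $\ell$ be
at least $(\ell-1)/2$, can be met by prescribing Frobenius in an abelian
extension. By (1), we may then still choose $\alpha_p^2$ and $\beta_p^2$
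independently, each in a coset of the squares in the norm-one group of a
quadratic extension of finite fields. Such a coset has at least $9$ elements,
and at most two of them lie in any coset of $\FF_\ell^\times$. Now apply
Chebotarev's theorem.

(3) No $p\in S$ is $\pm1$ modulo $\ell$, so the character is trivial. By
\cite{Ca2}, the conductor at $p$ can exceed that of $\rhobar_f$ only if
$p\nmid N$ and $\alpha_p^2\equiv p^{\pm1}$, which is excluded.

(4) A tangent vector of $\TT_f\otimes\TT_g$ modulo $\lambda$ that kills these
traces gives first-order deformations of $\rhobar_f$ and $\rhobar_g$, with fixed
determinants, whose tensor product is the trivial deformation. Both are then
trivial, because $\mathrm{ad}^0\rhobar_f\oplus\mathrm{ad}^0\rhobar_g$ is a direct
summand of $\mathrm{End}(\Wbar)$. So the tangent vector is zero, and Nakayama's
lemma applies.
\end{proof}
We keep $q$, $K$, $r$ and $S$ from now on, and put $\QQ_S=\prod_{p\in S}\QQ_p$.

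\section{A $(2n+1)$-dimensional Galois representation}
Let $D$ be the quaternion algebra ramified at $q$ and $\infty$, and
$R\supset O_K$ a maximal order. Let $G_m$ be the unitary group of $V_m=D^m$, with
the form $Q(v)=\sum\nr(v_i)$ and the integral structure given by $R^m$. Thus
$G_1=D^1$, the group $G_m(\RR)$ is compact, and
$G_m(\QQ_p)=\Sp_{2m}(\QQ_p)$ for $p\ne q$. Put $G=G_n$. Under
$G(\RR)\times D^1(\RR)$, the second factor acting on the right, the harmonic
polynomials of degree $d$ on $V_n$ decompose as
\begin{equation}\label{harm}
\bigoplus_{a+b=d,\ a\ge b\ge0}\VV_{a,b}\otimes\Sym^{a-b},
\end{equation}
where $\VV_{a,b}$ has highest weight $(a,b,0,\dots,0)$ \cite{II}. Let
$\VV=\VV_{k-2+e,e}$, so that $d=k'-2n$. Let $M$ be the space of $\VV$-isotypic
automorphic forms on $G$ that are fixed by $G(\ZZ_p)$ for all $p\notin S$.

Let $\Pi$ be an irreducible automorphic representation contributing to $M$. By
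\cite{Sh}, its Satake parameters outside $S$ and its infinitesimal character are
those of a formal sum $\boxplus_i\tau_i[d_i]$ of dimension $2n+1$. Here $\tau_i$
is a self-dual cuspidal representation of a general linear group, and $[d]$ is
the $d$-dimensional representation of $\SL_2$. The infinitesimal character is
regular, with entries
$$\pm\tfrac{k'+k-2}2,\quad\pm\tfrac{k'-k}2,\quad\pm(s-1),\ \dots,\ \pm1,\ 0.$$
So each $\tau_i$ has a Galois representation, which is pure, and crystalline at
$\ell$ \cite[Theorem 2.1.1]{BLGGT}. Adding up their twists gives a semi-simple
representation $\rho_\Pi$, unramified outside $S\cup\{\ell\}$, with the above
Hodge-Tate weights. These lie in an interval of length $k'+k-2<\ell-1$.

The unitary group of a skew-hermitian plane over $D$ of trivial discriminant has
identity component
$$H'=\{(a,x)\in B_1^\times\times B_2^\times:\nr a=\nr x\}/\mathbb G_m,$$
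where $B_1$ is an indefinite and $B_2$ a definite quaternion algebra, and
$B_1\otimes B_2$ is Brauer equivalent to $D$. The plane is hyperbolic exactly
when $B_1$ is split, and we then write $H$ for $H'$. By \cite{Ral}, a theta lift
to $G$ of Jacquet-Langlands correspondents of $f$ and $g$ has Galois
representation
\begin{equation}\label{param}
W\oplus\bigoplus_{|j|<s}O_\lambda(j).
\end{equation}
Let $\theta_0$ denote this system of Hecke eigenvalues.

\begin{lem}\label{cap}
Suppose that $\Pi$ is congruent to $\theta_0$, and that $\rho_\Pi$ has a
one-dimensional constituent reducing to $\FF(s-1)$. Then $\Pi$ is not orthogonal
to the theta lift, from some $H'$, of a pair of newforms $f'$, $g'$ belonging to
$\TT_f$, $\TT_g$.
\end{lem}
\begin{proof}
The constituent is crystalline, with Hodge-Tate weight in the above interval, so
it is $E_\lambda(s-1)$ up to a character of finite order. By purity, some
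$d_i\ge2s-1$. The constituent $\Wbar$ of the reduction lies in a summand
$\tau_j[d_j]$ with $\dim\tau_j\ge4$, and $d_j=1$ because all the other
constituents are characters. Counting dimensions, the parameter is
$\tau_j\boxplus\chi[2s-1]$. The quadratic character $\chi$ is trivial, being so
modulo $\lambda$. Hence
$$L^S(z,\Pi)=L^S(z,\tau_j)\prod_{|i|<s}\zeta^S(z+i)$$
has a pole at $z=n-1$. Yamana proves that such a pole forces $\Pi$ to have a
non-zero theta lift to a skew-hermitian plane of trivial discriminant
\cite[\S\S9--10]{Ya}. The lift is cuspidal, as $\Pi$ is orthogonal to the
constants. So $\Pi$ is not orthogonal to the lift of the restriction to $H'$ of
an automorphic representation $\pi_1\otimes\pi_2$ of
$B_1^\times\times B_2^\times$. By \eqref{harm}, the weights are $k'$ and $k$.

The corresponding Galois representations satisfy
$\rhobar_1\otimes\rhobar_2\simeq\Wbar$. We are free to twist $\pi_1$ and $\pi_2$
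by mutually inverse Dirichlet characters, so we may take them to be unramified
outside $S$. Taking exterior squares, and comparing inertia at $\ell$ as in Lemma
\ref{aux}, we find that $\rhobar_1$ and $\rhobar_2$ are twists of $\rhobar_f$ and
$\rhobar_g$ by characters unramified at $\ell$. These characters are mutually
inverse by Lemma \ref{aux}(1). Twist them away and apply Lemma \ref{aux}(3).
\end{proof}
By Lemma \ref{aux}(4), the eigenvalues of $\Pi$ determine $f'$ and $g'$. Let $\pi$
be the space of restrictions to $H$ of forms in $\pi_f\otimes\pi_g^D$, where the
superscript denotes Jacquet-Langlands transfer. The second paragraph of the proof
also shows that a form on $H$ of weights $(k',k)$, unramified outside $S$ and with
the Satake parameters of $W$, lies in $\pi$.

\section{Elements of a Bloch-Kato Selmer group}
Let $U$ be an open compact subgroup of $G(\QQ_S)$ such that $\theta_0$ occurs in
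$M^U$. (There is one, by Proposition \ref{prim}.) The traces of Frobenius on the
$\rho_\Pi$ are the eigenvalues of self-adjoint Hecke operators with coefficients
in $\ZZ_{(\ell)}$. Let $\TT$ be the local component at $\theta_0$ of the
$O_\lambda$-algebra that these generate on $M^U$. It is reduced. Put
$\mathfrak p=\ker(\theta_0:\TT\to O_\lambda)$.

\begin{prop}\label{selmer}
There is $\Delta\in\TT$, killed by every system of eigenvalues except $\theta_0$,
with
$$\ord_\lambda\theta_0(\Delta)\le\len H^1_f(\QQ,A_\lambda(t^*))
+\ord_\lambda\bigl(\kappa_sZ_s\,c(f)c(g)\bigr).$$
\end{prop}
\begin{proof}
We may assume the Selmer group finite. The $\rho_\Pi(1-s)$ define a
pseudocharacter with values in $\TT$. Modulo $\mathfrak p$ it is the sum of
$$\rho_j=O_\lambda(-j)\quad(0\le j\le2s-2),\qquad
\rho_{2s-1}=W(1-s)=(\rho_f\otimes\rho_g)(t^*),$$
whose reductions are irreducible and distinct. By \cite[1.4.4, 1.5.1]{BC}, the
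quotient $\mathcal R$ of the group algebra by the kernel of the pseudocharacter is
a generalised matrix algebra. Its entries are finitely generated $\TT$-submodules
$A_{ij}$ of $\TT[1/\ell]$, with
$$A_{ii}=\TT,\qquad A_{ij}A_{jh}\subset A_{ih},\qquad
A_{ij}A_{ji}\subset\mathfrak p\quad(i\ne j).$$
For $i\neq0$ put $C_i=A_{i0}/\sum_{j\ne0,i}A_{ij}A_{j0}$. By \cite[1.5.5]{BC},
$\mathrm{Hom}(C_i/\mathfrak pC_i,O_\lambda/\lambda^m)$ injects into
$H^1(\QQ,\rho_i/\lambda^m)$, and the resulting extensions are $\mathcal R$-modules.
As $H^0(\QQ,\rhobar_i)=0$, it injects into
$H^1(\QQ,\rho_i\otimes E_\lambda/O_\lambda)$.

These classes lie in the Selmer group. They are unramified outside
$S\cup\{\ell\}$. At $\ell$, a finite $\mathcal R$-module is a subquotient of a
crystalline representation in the Fontaine-Laffaille range, so
\cite[Lemma 4.5]{BK} applies. At $p\in S$ we have
$H^0(\QQ_p,\rhobar_i^\vee(1))=0$, by (H3) or genericity, so by local duality the
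condition at $p$ is empty.

For $1\le j\le2s-2$ we have $H^1_f(\QQ_\ell,E_\lambda(-j))=0$. By Poitou-Tate
duality, the Selmer group of $\rho_j$ is then dual to a submodule of
$H^2(\ZZ[1/\ell],O_\lambda(j+1))$. For odd $j$ this has length
$\ord_\lambda\zeta(-j)$, by the theorem of Mazur and Wiles. For even $j$ it is a
quotient of $K_{2j}(\ZZ)\otimes O_\lambda$. (See \cite[VI.8]{Wb} for both facts.)
Therefore
\begin{equation}\label{sum}
\sum_{i\ne0}\len(C_i/\mathfrak pC_i)\le\len H^1_f(\QQ,A_\lambda(t^*))
+\ord_\lambda(\kappa_sZ_s).
\end{equation}

Let $x_i$ be a column of generators of $A_{i0}$. Choose a square matrix $P_{ii}$
over $\TT$ of relations among their images in $C_i$, with
$\ord_\lambda\theta_0(\det P_{ii})=\len(C_i/\mathfrak pC_i)$. Then
$\sum_{j\ne0}P_{ij}x_j=0$ for suitable matrices $P_{ij}$ over $A_{ij}$. Let
$\Delta_1$ be the determinant of the block matrix $(P_{ij})$. Expand it, and write
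each permutation as a product of cycles. Every cycle contributes an element of
$\TT$, which lies in $\mathfrak p$ if the cycle meets two blocks. So
$\Delta_1\in\TT$, and $\ord_\lambda\theta_0(\Delta_1)$ is the left side of
\eqref{sum}.

By Cramer's rule $\Delta_1A_{i0}=0$ for all $i\ne0$. If $\Delta_1$ does not kill
$\Pi$, then all these $A_{i0}$ vanish at $\Pi$, so $\rho_\Pi(1-s)$ has a
one-dimensional constituent with trivial reduction. By Lemma \ref{cap}, $\Pi$ has
the eigenvalues of a lift of some $(f',g')$. By Lemma \ref{aux}(4), there is
$\Delta_2\in\TT$ which acts on all such $\Pi$ as $\Delta_f\otimes\Delta_g$. Take
$\Delta=\Delta_1\Delta_2$.
\end{proof}

\section{Theta lifts and their integrality properties}
From now on, automorphic forms are unramified outside $S$ and trivial on the
central $\RR_{>0}$. A \emph{translate} is a translate by a $\QQ_S$-point.

\subsection{Integral forms}
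A holomorphic form on $\GL_2(\AAA)$ is \emph{integral} if its Fourier expansions
at all cusps have coefficients in $\OO$. A form $\phi$ on $G_m$ or $D^\times$ is
integral if, for each finite adelic $\gamma$ with $\gamma_\ell=1$, the function
$\gamma_\infty\mapsto\phi(\gamma_\infty\gamma)$ on $G_m(\RR)$ or $D^1(\RR)$ is a
polynomial over $\OO$. Forms of weight $w$ on $D^\times$ are those of type
$\Sym^{w-2}$. A Schwartz function on $V_m(\AAA)$ is integral if it is a sum of
functions $\Phi_S\Phi^SPe^{-2\pi Q}$, where $\Phi_S$ is $\OO$-valued, $\Phi^S$ is
the characteristic function of $\prod_{p\notin S}R_p^m$, and $P$ is a homogeneous
harmonic polynomial over $\OO$. Translation, and the Weil representation at $S$,
preserve integrality.

We give volume $1$ to $G_m(\RR)G_m(\hat\ZZ)$, and similarly for $D^\times$ and for
tori. Each $p\in S$ has order greater than $2n$ modulo $\ell$, so the compact
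subgroups of our groups over $\QQ_p$ have pro-order prime to $\ell$. We use
\cite{Vi} for their representations over $\FF$ in this (banal) case. By (H1), all
the algebraic representations that occur have highest weights in the interior of
the lowest alcove. They are therefore irreducible modulo $\lambda$, of dimension
prime to $\ell$, and isotypic projections are integral \cite[II.5--6]{Ja}. Hence
our integrals of integral forms over definite groups lie in $\OO$, and the bilinear
pairing $\langle F,F'\rangle=\int FF'$ on integral forms of a given level is perfect.

Call a cuspidal representation $\sigma$ of $\GL_2(\AAA)$, of weight between $2$ and
$k'$, \emph{good} if $\sigma_q$ is square-integrable and $\sigma_p$ has irreducible
reduction for each $p\in S$. Any integral vector of $\sigma$ or $\sigma^D$ that is
non-zero modulo $\lambda$ then generates all the integral vectors, under translation
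and the algebraic action at infinity. The representations $\pi_f$ and $\pi_g$ are
good, and their reductions remain irreducible on $\SL_2(\QQ_S)$.

\subsection{The lift}
Let $\theta_\Phi(\gamma;a,x)$ be the theta kernel on $G_m\times H$. For
$\nr x\in\hat\ZZ^\times$, and $a$ on the component of the modular curve with
determinant $\nr x$, it is the series
$$\sum_{v\in V_m}\Phi_f(\gamma_f^{-1}vx_f)\,P(\gamma_\infty^{-1}vx_\infty)\,
\ee(Q(v)z),$$
of weight $2m+\deg P$. Suppose that $P_1$ and $P_2$ are harmonic on orthogonal
summands, with quadratic forms $Q_1$ and $Q_2$, and give theta series of weights
$w_1$ and $w_2$. Then
\begin{equation}\label{RC}
P_1P_2\sum_i(-1)^i\binom{j+w_1-1}{j-i}\binom{j+w_2-1}{i}Q_1^iQ_2^{j-i}
\end{equation}
is harmonic, and gives their Rankin-Cohen bracket $[\ ,\ ]_j$. In weights at most
$k'$ the binomial coefficients are units, so these polynomials span the integral
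harmonic polynomials.

Let $\xi_f(h)=c(f)\langle h,f\rangle/\langle f,f\rangle$, for $h$ of weight $k'$. It
is obtained by averaging $h$ to level $N$, localising at $\TT_f$, applying $\Delta_f$
and taking the first coefficient. So it is integral, and non-zero modulo $\lambda$.
Let $\mathcal X$ be the $\OO$-span of its translates. Decomposing the modular curve
into components, write $\xi\in\mathcal X$ as $\int_{\hat\ZZ^\times}\xi_u\,du$. For a
form $\Psi$ on $H$ and integral $\phi\in\pi_g^D$ put
$$\{\Psi,\xi\otimes\phi\}=\int_{\nr x\in\hat\ZZ^\times}
\xi_{\nr x}\bigl(\Psi(\cdot,x)\bigr)\phi(x)\,dx,$$
where $x$ is taken modulo $D^1(\QQ)$. This is a Petersson product on $[H]$. Define
$$\Theta(\Phi,\xi,\phi)(\gamma)=\{\theta_\Phi(\gamma;\cdot),\xi\otimes\phi\}
\qquad(\gamma\in G(\AAA)),$$
and let $\Lambda_\theta$ be the $\OO$-span of these lifts, for integral data. It is
contained in the module $\Lambda$ of all integral forms in $M$ with eigenvalues
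$\theta_0$.

\subsection{Rank one}
For $m=1$ the kernel extends to a function $\theta_\Phi(y;a,x)$ of triples with
$x,y\in D^\times(\AAA)$ and $\det a=\nr x/\nr y$. It realises the Jacquet-Langlands
correspondence (Shimizu; see \cite{HK}). Integrating over $(x,y)$ gives a lift
$\theta_\Phi(\phi\otimes\phi')$ to $\GL_2$ of a pair of forms on $D^\times$ with inverse
central characters.

\begin{lem}\label{shim}
Let $\sigma$ be good, and let $h\in\sigma^\vee$ and $\phi\in\sigma^D$ be integral. Then
the function $h(a)\phi(x)$ on $H(\AAA)$ is a sum of functions
$\int_{[D^1]}\theta_\Phi(y;a,x)\phi'(y)\,dy$, with $\Phi$ and $\phi'\in\sigma^D$ integral.
\end{lem}
\begin{proof}
These functions are restrictions of similitude lifts, which span a stable submodule of
the integral vectors in $\sigma^\vee\otimes\sigma^D$. So it suffices to find one that is
non-zero modulo $\lambda$. Take $\phi'$ with $\phi'(1)$ a unit. Let $\Phi_S$ be the
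characteristic function of a small open subgroup of $D^\times(\QQ_S)$, and $P$ the
character of the representation at infinity. The first Fourier coefficient at $x=1$ is
then a unit times $\phi'(1)$.
\end{proof}

\begin{lem}\label{faith}
Fix a weight $2\le w\le k'$ and a level away from $q$. Let $\Delta$ be an integral Hecke
operator away from $q\ell$ that kills, modulo $\lambda$, all integral forms of weight $w$
on $D^\times$, of any level at $q$. Then it kills, modulo $\lambda$, each integral cusp
form of weight $w$ that lies in a sum of representations supercuspidal at $q$, or belongs
to $\TT_g$.
\end{lem}
\begin{proof}
Let $\mathcal H=H^1_c(Y_{\overline\QQ},\Sym^{w-2}\FF^2)$, in the limit over levels at $q$
of the modular curve $Y$. We use the description of the reduction at $q$ due to Deligne
and Carayol \cite{Ca1}. Restriction of nearby cycles to the supersingular points maps
$\mathcal H$ to a space that embeds, compatibly with the Hecke operators, in a product of
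copies of the mod $\lambda$ forms on $D^\times$. So $\Delta\mathcal H$ lies in the kernel,
which is a quotient of the cohomology of the ordinary locus. That cohomology is
parabolically induced as a representation of $\GL_2(\QQ_q)$, so it has no cuspidal
constituent. Inertia acts on it through $\ZZ_q^\times$, so $\Delta\mathcal H$ has no
constituent $\rhobar_g$. Thus $\Delta$ kills the cuspidal summand of $\mathcal H$, and its
localisation at $\TT_g$. Since $w<\ell$, the cusp forms modulo $\lambda$ are the last step
of the filtration on the Fontaine-Laffaille module of $\mathcal H$ \cite[\S1]{FJ}.
\end{proof}

\begin{cor}\label{eich}
\begin{enumerate}
\item $\langle\phi,\phi'\rangle\in c(g)\OO$ for all integral $\phi,\phi'\in\pi_g^D$.
\item An integral cusp form $h$ of weight $2\le w\le k'$, lying in a sum of representations
supercuspidal at $q$, is congruent to a sum of lifts $\theta_\Phi(\phi\otimes\phi')$ of
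integral data.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By Lemmas \ref{faith} and \ref{aux}(3), there is an integral $\phi_0$ such that
$\Delta_g\phi_0\in\pi_g^D$ is non-zero modulo $\lambda$. This vector generates the lattice,
and $\langle\Delta_g\phi_0,\phi'\rangle=c(g)\langle\phi_0,\phi'\rangle$.

(2) The span of the lifts is stable under translation and twisting. The Kirillov functions
of $h$ at $q$ have compact support in $\QQ_q^\times$. So we may assume that $h$ has level
of the form $\Gamma_1(N')$, and that $a_m(h)=0$ for $q\mid m$. On the algebra of Hecke
operators $T_m$, $(m,q\ell)=1$, consider the functional
$\Delta\mapsto a_1(\Delta h)\bmod\lambda$. By Lemma \ref{faith}, it is a sum of matrix
coefficients $\Delta\mapsto\langle\Delta\phi,\phi'\rangle$ of forms on $D^\times$. Each of
Eichler's series $\sum_{q\nmid m}\langle T_m\phi,\phi'\rangle\ee(mz)$ is a sum of integral
lifts. The sum of these series agrees with $h$ modulo $\lambda$ in all coefficients of
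index prime to $\ell$, hence in all coefficients \cite{Ka}.
\end{proof}

\section{Non-vanishing of the lift modulo $\lambda$}
\begin{prop}\label{prim}
$\Lambda_\theta$ contains a form that is non-zero modulo $\lambda$.
\end{prop}
The proof occupies this section. Put $w_0=k+2+2e=k'-2(n-2)\ge4$.

\subsection{Multiplying by Eisenstein series}
Let $E$ be the Eisenstein series of weight $2$ for $\Gamma_0(q)$ with $a_1(E)=1$, and
$\mathcal E$ the $\OO$-span of its translates. Up to a unit, $E$ is the genus theta series
of $R$. So every element of $\mathcal E$, as a function on $H(\AAA)$, is
$\int_{[D^1]}\theta_\Phi(y;a,x)\,dy$ for an integral $\Phi$. At $q$, the form $E$ generates
the Steinberg representation.

\begin{lem}\label{pencil}
For each $j\ge0$ there are $\xi\in\mathcal X$ and $E_1,\dots,E_{n-2}\in\mathcal E$ such that
the functional $\xi'(h)=\xi(hE_1\cdots E_{n-2})$, on forms of weight $w_0$, has the following
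properties. It is supported on representations with trivial central character that are
supercuspidal at $q$, of conductor $q^{2j+3}$. It takes a unit value on an integral form
in a sum of such representations.
\end{lem}
\begin{proof}
Let $\psi$ be an additive character of $\QQ_q$ with kernel $\ZZ_q$. On the group $J$ of
matrices $1+q^j\left(\begin{smallmatrix}qa&b\\qc&qd\end{smallmatrix}\right)$, with
$a,b,c,d\in\ZZ_q$, consider the characters $\upsilon_1=\psi(b/q)$ and $\upsilon_2=\psi(c/q)$.
Each is trivial on the stabiliser of a point of $\mathbb P^1(\QQ_q)$, so it and its inverse
occur in the Steinberg representation. Their product is a ramified simple stratum. An
irreducible representation containing it is supercuspidal of conductor $q^{2j+3}$
\cite[\S\S13, 14, 25]{BH}.

Choose $\xi$ and $E'\in\mathcal E$, non-zero modulo $\lambda$ and of level prime to $r$, with
$\xi(\gamma h)=\upsilon_1(\gamma)\xi(h)$ and $\gamma E'=\upsilon_2(\gamma)^{-1}E'$ for
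$\gamma\in J$. We shall take for $E_1,\dots,E_{n-3}$ translates of $E$, and for $E_{n-2}$ a
translate of $E'$, all by $\GL_2(\QQ_r)$. Then $\xi'$ transforms by $\upsilon_1\upsilon_2$,
and it remains to make it non-zero modulo $\lambda$. This follows by descending induction on
the weight from the next claim.

\emph{Let $\mathcal W$ be the $\FF$-span of the $\GL_2(\QQ_r)$-translates of $E$, or of $E'$.
Every mod $\lambda$ cusp form $h$ of even weight $w\ge6$ is a sum of products of elements of
$\mathcal W$ with forms of weight $w-2$. The latter may be taken cuspidal if $w\ge8$.}

Neither $E$ nor $E'$ vanishes on a component, since the Steinberg representation is
irreducible modulo $\lambda$ for $\SL_2(\QQ_q)$. The non-cuspidal base points of $\mathcal W$
form, at level prime to $r$, a finite set stable under $r$-isogenies. An ordinary point has
infinite orbit. The orbit of a supersingular point contains all the supersingular points of
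its component, and a non-zero form of weight $2<\ell-1$ cannot vanish at all of these. So
there are no such base points. At each cusp, $\mathcal W$ has members of arbitrarily small
order in $\ee(z)$, namely those obtained by the substitution $z\mapsto z/r^{2i}$ in the
expansion at that cusp.

Hence, on a modular curve of sufficiently high level, with cuspidal divisor $C$, there are
two members of $\mathcal W$ whose common divisor $Z$ satisfies $Z+C\le\mathrm{div}(h)$. Let
$\mathcal L=\underline\omega^w(-C)$ if $w\ge8$, and $\mathcal L=\underline\omega^6$ if $w=6$.
The two sections give Castelnuovo's exact sequence
$$0\to\mathcal L\,\underline\omega^{-4}(Z)\to(\mathcal L\,\underline\omega^{-2})^{\oplus2}
\to\mathcal L(-Z)\to0 .$$
On each component the first term has larger degree than $\Omega^1=\underline\omega^2(-C)$, so
its $H^1$ vanishes. This proves the claim.
\end{proof}

\subsection{Toric periods}
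Let $T$ be the torus $K^\times/\QQ^\times$, and $T^c$ the maximal compact subgroup of
$T(\AAA_f^r)$, the superscript meaning that $r$ is omitted. The group
$\mathcal G=T(\QQ)\backslash T(\AAA_f)/T^c$ is the product of a finite group $\mathcal G_0$
and a group $\Gamma\simeq\ZZ_r$. Let $B\supset K$ be any definite quaternion algebra.
Identify $B_r$ with $M_2(\QQ_r)$ so that $K_r$ is diagonal, and put
$\mathbf u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. Let $\epsilon$ be
the quadratic character of $K$, composed with $\nr$.

We use the following theorem of Cornut and Vatsal \cite[2.9, 2.10]{CV}. Let finitely many
$b_i\in T(\AAA_f)$ be distinct modulo $T(\QQ)T(\AAA_f^r)$. Fix a level, and a small open
subgroup of $T(\ZZ_r)$. If $x\in\QQ_r$ is large enough then, as $b$ runs over that subgroup,
the tuples $(b_ib\,\mathbf u(x))_i$ exhaust the product of the $\SL_2(\QQ_r)$-orbits of the
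$b_i$ in the class set of $B$. The next lemma is a form of Vatsal's argument; compare
\cite[\S5]{CH}.

\begin{lem}\label{toric}
Let $\phi:B^\times\backslash B^\times(\AAA_f)/\AAA_f^\times\to\FF$ be smooth. Let $\mu$ be a
smooth $\FF$-valued character of $T(\QQ)\backslash T(\AAA_f)$ such that $T^c$ acts on $\phi$
by $\mu^{-1}$. Suppose that $(1+\epsilon)\phi$ does not factor through $\nr$. Then for all but
finitely many characters $\chi$ of $\Gamma$, there is $x\in\QQ_r$ with
$$\int_{\mathcal G}\mu\chi(b)\,\phi(b\,\mathbf u(x))\,db\ne0 .$$
Here $\mathcal G_0$ has counting measure and $\Gamma$ has volume $1$.
\end{lem}
\begin{proof}
By the hypothesis and strong approximation, $\phi$ is non-constant on $b_0\SL_2(\QQ_r)$ for
some $b_0\in T(\AAA_f)$. Being smooth, it is not invariant there under $\mathbf u(\QQ_r)$. So
there are a ball $I\ni0$ in $\QQ_r$ and a non-trivial character $\psi$ of $I$ for which
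$$\phi'=\int_I\psi(y)\,\phi(\,\cdot\,\mathbf u(y))\,dy$$
is non-zero on this orbit. Let $\FF_0$ be a finite field containing the values of $\phi$, $\mu$
and $\psi$, and let $r^c$ exactly divide $\#\FF_0^\times$. Enlarging $I$ and extending $\psi$
suitably, we may assume that $\psi$ has order $r^c$.

If $\chi$ has large order, the subgroup of $\Gamma$ on which it takes values in $\FF_0$ is
$1+r^i\ZZ_r\subset T(\ZZ_r)$, with $i$ large. Choose $x$ with $xr^i\ZZ_r=I$ and
$\chi(1+y)=\psi(xy)$ for $y\in r^i\ZZ_r$. Suppose that the integral vanishes. Multiply it by
$\chi(b)^{-1}$ and take the trace down to $\FF_0$. Roots of unity of $r$-power order outside
$\FF_0$ have trace zero, and $\diag(1+y,1)\mathbf u(x)=\mathbf u(x+xy)\diag(1+y,1)$. We obtain
$$\sum_{\delta\in\mathcal G_0}\mu(\delta)\,\phi'(\delta b\,\mathbf u(x))=0
\qquad\text{for all }b .$$
Since $T(\AAA_f^r)/T^c$ is torsion-free and embeds in $\mathcal G$, the elements $\delta b_0$
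satisfy the hypothesis of the theorem above. So the terms can be varied independently, and
$\phi'$ is constant on $b_0\SL_2(\QQ_r)$. This is impossible, as it is non-zero there and
transforms by $\psi^{-1}\neq1$.
\end{proof}

An integral form on $D^\times$ with trivial central character gives a function as in the lemma:
evaluate its polynomial at infinity at $x_\ell\in R_\ell^\times$, and reduce. This is injective
modulo $\lambda$, and turns $T(\RR)$-eigenvectors into $T(\QQ_\ell)$-eigenvectors. The same
applies to characters of $[T]$. We say that such a character has type $m$ if it is
$(b/\bar b)^{\pm m}$ at infinity.

Fix an embedding $O_K\subset M_2(\ZZ)$, with fixed point $z_0=a_\infty(i)$, and put
$\Omega=\eta(z_0)^2$. For integral $g'\in\pi_g$, the values $g'(a_\infty a)/\Omega^k$, for
$a\in\GL_2(\AAA_f^\ell)$, lie in $\OO$. As $\ell$ is inert in $K$, they reduce to the values of
$g'$ at the supersingular points. These form a function as in the lemma, for the algebra $B$
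ramified at $\ell$ \cite{Se}. It is non-zero if $g'$ is non-zero modulo $\lambda$, because
$k<\ell-1$.

Write $[\mu]$ for the distribution $\phi\mapsto\int_{[T]}\mu\phi$ on $D^\times$. Let $\mathcal D$
be the finite group of characters of $[T]$ of order at most $2$, unramified outside $S$.

\begin{lem}\label{chars}
There are $\xi'$ as in Lemma \ref{pencil}, and characters $\mu$, $\nu$ of $[T]$ of types $0$,
$k/2$, unramified outside $S$, such that:
\begin{enumerate}
\item for each $p\in S$, both $\nu\mu$ and $\nu/\mu$ are non-trivial on the maximal compact
subgroup of $T(\QQ_p)$, and for $p=r$ they have order greater than $2$ on it;
\item $\int_{[T]}\mu(b)\phi(b)\,db$ and $\Omega^{-k}\int_{[T]}\nu(b)g'(ba_\infty)\,db$ are units,
for some integral $\phi\in\pi_g^D$ and $g'\in\pi_g$;
\item for each $\delta\in\mathcal D$ and each choice of signs, $\xi'$ takes a unit value on a
translate of $\theta_\Phi([\mu^{\pm1}\delta]\otimes[\nu^{\pm1}\delta])$, for some integral $\Phi$.
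\end{enumerate}
\end{lem}
\begin{proof}
Put $\mu_q=1$, and let $\nu_q$ be any non-trivial character of $T(\QQ_q)$. Then $\mu_q$ occurs in
$\pi^D_{g,q}$, and $\nu_q^{-1}$ occurs in $\pi_{g,q}$. Let $\pi'$ be a supercuspidal representation
of $\mathrm{PGL}_2(\QQ_q)$ of conductor $q^{2j+3}$. Its root number changes sign under the
unramified quadratic twist, so its root number over $K_q$ is $-1$. If $j$ is large, the latter is
unchanged on twisting by any of the characters $\delta_q$, $\nu_q^{\pm1}\delta_q$
\cite[4.6]{DH}. By the theorem of Tunnell and Saito \cite{Sa}, all these characters then occur in
the Jacquet-Langlands transfer $\tau$ of $\pi'$. Also $\tau\not\simeq\tau\otimes\epsilon$. Fix such
a $j$, and $\xi'$ accordingly.

For each integral $\Phi$ and each translate $\xi''$ of $\xi'$, the bilinear form
$\xi''(\theta_\Phi(\phi\otimes\phi'))$ is given by an integral kernel on
$D^\times\times D^\times$, of weight $w_0$ and trivial central character in each variable. Let
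$\mathcal Y$ be the span of the reductions of these kernels. It is non-zero by Lemma \ref{pencil}
and Corollary \ref{eich}(2). Choose an irreducible subrepresentation $\mathcal Y_0$. Its two factors
at $q$ are reductions of representations $\tau$ as above. By strong approximation, its factors at
the other $p\in S$ are therefore infinite-dimensional. An infinite-dimensional irreducible
representation of $\mathrm{PGL}_2(\QQ_p)$ contains all but finitely many characters of the maximal
compact subgroup of $T(\QQ_p)$. (Over $\FF$, lift to characteristic zero.) At infinity the types $0$
and $k/2$ occur in $\Sym^{w_0-2}$, since $w_0-2\ge k$.

Choose $\mu$ and $\nu$ of types $0$ and $k/2$, with the sign for $\nu$ that matches holomorphic forms
of weight $k$ at $z_0$. Give them the above components at $q$, and large, unequal conductors at each
$p\in S\setminus\{q,r\}$. This is possible because the component at $r$ is unconstrained. Then
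$\pi_g^D$, $\pi_g$ and $\mathcal Y_0$ contain the eigenvectors needed for Lemma \ref{toric}, for all
the characters in (2) and (3).

The hypothesis on $(1+\epsilon)\phi$ holds in each case. For $g$, the eigenvalues of $\phi$ and
$\epsilon\phi$ are distinct and non-Eisenstein. For $\mathcal Y_0$, in either variable, $\tau$ and
$\tau\otimes\epsilon$ are distinct and of dimension greater than $1$. First multiply $\mu$ by a
character of $\Gamma$ of large order, so that the $\mu$-period for $g$ and the finitely many periods
of $\mathcal Y_0$ in the first variable are non-zero. The latter are functions of the second variable.
Apply Lemma \ref{toric} to these functions and to $g'$, multiplying $\nu$ by a character of $\Gamma$ of
much larger order.
\end{proof}

\subsection{Products of CM forms}
For a Hecke character $\psi$ of $K$, let $\pi(\psi)$ be its automorphic induction, and put
$\psi^-=\psi/\psi^c$.

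\begin{lem}\label{bal}
There are good representations $\sigma_i=\pi(\psi_i)$, for $i=1,2$, of weight $k/2+1$ and with
inverse central characters, such that $\psi_1^-=\nu\mu$, $\psi_2^-=\nu/\mu$, and
$\int\phi''\phi_1\phi_2$ is a unit for some integral $\phi''\in\pi_g^D$ and $\phi_i\in\sigma_i^D$.
\end{lem}
\begin{proof}
With $K$ acting on the right, $D$ is a hermitian plane with special unitary group $G_1=D^1$. The
elements $(a,b)$ of $H$ with $b\in K^\times$ form $\U(1,1)$, and those with $a\in K^\times$ too form
$\U(1)\times\U(1)$. The product of the two periods in Lemma \ref{chars}(2) is an average, over a finite
$2$-group, of integrals over cosets of $[\U(1)^2]$. As $K$ has odd class number, the cosets have
representatives in $T(\QQ_S)$. So, by Lemma \ref{shim}, there are integral $\Phi$ and
$\phi''\in\pi_g^D$ for which
\begin{equation}\label{unit}
\Omega^{-k}\int_{[D^1]}\phi''(y)\int_{[\U(1)^2]}\theta_\Phi(y;aa_\infty,b)\,\nu(a)\mu(b)\,d(a,b)\,dy
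\end{equation}
is a unit. The character $\nu(a)\mu(b)$ is $\eta_1\otimes\eta_2$, where the characters
$b\mapsto\eta_i(b/\bar b)$ are $(\nu\mu)^{\pm1}$ and $(\nu/\mu)^{\pm1}$.

Let $\omega$ be the Weil representation of $\U(1)\times D^1$. The restriction to $\U(1)^2\times D^1$ of
the Weil representation of $\U(1,1)\times D^1$ is $\omega\otimes\omega^\vee$ \cite[\S1]{HKS}. The
isomorphism sends $\varphi_1\otimes\varphi_2$ to its matrix coefficient for the Heisenberg group, and by
Poisson summation it sends $\vartheta_{\varphi_1}\vartheta_{\varphi_2}$ to $\theta_\Phi$. We check that
this factorisation, which is that of \cite{RZ}, is integral.

Write $D=K\oplus\mathbf jK$, with $\nr\mathbf j$ prime to $\ell$, and realise $\omega$ on Schwartz
functions on $\AAA^2$. At finite places the isomorphism is a composite of partial Fourier transforms and
multiplications by roots of unity, so it preserves $\OO$-valued functions. Outside $S$ it matches the
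unramified vectors. At infinity use Hermite functions with monic polynomial parts. The matrix coefficient
of two of these, with leading terms $p_1$ and $p_2$, is a unit times the Gaussian times
$\exp(c\nabla^2)(p_1(v)p_2(\bar v))$, for a constant $c$. The operator $\exp(c\nabla^2)$ fixes harmonic
polynomials. So $\Phi_\infty$ corresponds to an $\OO$-combination of pairs of Hermite functions of degrees
$m_1+m_2=k-2$.

The theta series of a Hermite function of degree $m$ in one variable is a Maass-Shimura derivative of a
unary theta series, of total weight $m+\frac12$. We evaluate it at a CM point for an order of $K$ maximal at
$\ell$. The value lies in $\Omega^{m+1/2}\OO$, because the derivative is a polynomial in $E_2^*$ with
integral modular coefficients, and $E_2^*/\Omega^2$ is integral at such a point. Hence each
$\Omega^{-m_i-1}\vartheta_{\varphi_i}$ is an integral form on $D^1$. Integrating against $\eta_i$, we see
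from \eqref{unit} that $\int_{[D^1]}\phi''\vartheta_1\vartheta_2$ is a unit, for some integral forms
$\vartheta_i$ in the theta lift of $\eta_i$.

Extend $\vartheta_i$ by zero to the other components of $D^\times(\AAA)$, at a common level. At almost all
primes our dual pair is the one that gives Hecke's binary theta series. So by \cite[4.1.2]{Ram} the
constituents of the extension are transfers of twists of a single $\pi(\psi_i)$, with $\psi_i^-$ as stated.
They are good by Lemma \ref{chars}(1), being supercuspidal, or principal series with ramified ratio, at each
$p\in S$. The twisting characters have order prime to $\ell$, and $\psi_i^-$ has order greater than $2$ modulo
$\lambda$. So non-isomorphic twists are incongruent, and the projections of $\vartheta_i$ to them are integral.
One pair of projections has unit integral against $\phi''$, which forces the central characters to be inverse.
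\end{proof}

\begin{proof}[Proof of Proposition \ref{prim}]
The characters $\nu'=\psi_1\psi_2$ and $\mu'=\psi_1\psi_2^c$ of $[T]$ satisfy $\nu'\mu'=\nu\mu$ and
$\nu'/\mu'=\nu/\mu$. So $(\mu',\nu')=(\mu\delta,\nu\delta)$ for some $\delta\in\mathcal D$. For
$b,b'\in K^\times$, the map $v\mapsto b^{-1}vb'$ acts on the two summands of $K\oplus K\mathbf j$ by $b'/b$ and
$\bar b'/b$, and
$$\psi_1(b'/b)\,\psi_2(\bar b'/b)=\nu'(b)^{-1}\mu'(b').$$
Decompose $\Phi$ according to these summands, using \eqref{RC}. We find that, for suitable signs, the lift in
Lemma \ref{chars}(3) is a sum of brackets $[h_1,h_2]_e$ of integral binary theta series
$h_i\in\sigma_i^\vee$. So $\xi(h)$ is a unit for some
$$h=[h_1,h_2]_e\,E_1\cdots E_{n-2}.$$
Let $\Psi(a,x)=h(a)\phi_1(x)\phi_2(x)$. Translate $h$ and $\xi$ simultaneously by $\diag(u,1)$, for
$u\in\hat\ZZ^\times$. The average over $u$ of $\{\Psi,\xi\otimes\phi''\}$ is $\xi(h)\int\phi''\phi_1\phi_2$,
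which is a unit. So we may assume that $\{\Psi,\xi\otimes\phi''\}$ is a unit.

Apply Lemma \ref{shim} to $h_1\phi_1$ and $h_2\phi_2$, and recall that each $E_i$ is a lift of the constant
function. By \eqref{RC}, $\Psi$ is a sum of integrals of kernels $\theta_\Phi$ of rank $n$ over
$[G_1^n]\subset[G]$, against integral forms, with each $\Phi$ integral. So some $\Theta(\Phi,\xi,\phi'')$ has a
unit period over $[G_1^n]$ against an integral form, and cannot vanish modulo $\lambda$.
\end{proof}

\section{The Petersson norm of the lift}
\begin{prop}\label{norm}
$\langle\Lambda_\theta,\Lambda_\theta\rangle\subset Z_s\,c(f)^2c(g)\Lalg(t)\,\OO$.
\end{prop}
\begin{proof}
Let $\mathfrak b=Z_s\,c(f)\Lalg(t)\OO$. We first show that $\int_{[G_s]}F\in\mathfrak b$ for
$F=\Theta(\Phi,\xi,\phi)$, where $G_s$ is the stabiliser of the first basis vector of $V_n=V_1\oplus V_s$. We
may assume that $\Phi$ is built from $\Phi_1$ and $\Phi_2$ as in \eqref{RC}. Since $G_s(\RR)$ is transitive on
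spheres, only constant $P_2$ contributes. The Siegel-Weil formula \cite{We} is in its convergent range, as
$s\ge2$. It says that $\int_{[G_s]}\theta_{\Phi_2}$ is $\mathrm{vol}[G_s]$ times the holomorphic Eisenstein
series $E^{(2s)}$ of weight $2s$ attached to the section $a\mapsto(\omega(a)\Phi_2)(0)$. This section is
$\OO$-valued at $S$. By \cite{HI},
$$\mathrm{vol}[G_s]=\prod_{i=1}^s\tfrac12|\zeta(1-2i)|\,(q^i+(-1)^i)\in Z_s\,\zeta(1-2s)\OO .$$
Integrating $\theta_{\Phi_1}$ against $\phi$ gives an integral $g'\in\pi_g$. So
$$\int_{[G_s]}F=\mathrm{vol}[G_s]\cdot\xi\bigl([g',E^{(2s)}]_e\bigr).$$
Unfolding as in \cite[Proposition 6]{Za}, the last factor is a unit times
$$\frac{c(f)}{\langle f,f\rangle}\binom{e+2s-1}{e}\frac{(k'-2)!}{(4\pi)^{k'-1}}\,
\frac{L^S(f\otimes g,t)}{\zeta^S(2s)}\prod_{p\in S}I_p,$$
where $I_p$ is the local Rankin-Selberg integral of $\OO$-valued data. As a function of the complex variable
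$z$, it is a Laurent series in $p^{-z}$ over $\OO$. Its quotient by the local $L$-factor is a Laurent polynomial,
which therefore has coefficients in $\OO$. Thus $I_p\in L_p(f\otimes g,t)\OO$. Finally $\zeta^S(2s)$ is a unit
times $\pi^{2s}\zeta(1-2s)$, and $k'-1+2s=2t-(k-1)$. This proves the assertion.

Now, for $F\in\Lambda_\theta$ and integral $\Phi$, consider
$\Psi=\int_{[G]}\theta_\Phi(\gamma;\cdot)F(\gamma)\,d\gamma$. By the end of \S3, it lies in $\pi$. By Witt's
theorem, its first Fourier coefficient at $x=1$ is an $\OO$-combination of periods over $[G_s]$ of elements of
$\Lambda_\theta$, so it lies in $\mathfrak b$. (For $p\notin S$, the group $G(\ZZ_p)$ is transitive on the vectors
of norm $1$ in $R_p^n$.) The $\Psi$ span a module stable under $H(\QQ_S)$ and the algebraic action of $D^1$, and
$\pi$ is irreducible modulo $\lambda$ for these. So each $\Psi$ is an element of $\mathfrak b$ times an integral
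vector of $\pi$.

On the integral vectors of $\pi_f$, every $\xi\in\mathcal X$ takes values in $c(f)\OO$. With Corollary
\ref{eich}(1), this gives
$\langle\Theta(\Phi,\xi,\phi),F\rangle=\{\Psi,\xi\otimes\phi\}\in c(f)c(g)\mathfrak b$.
\end{proof}

\section{A congruence of Hecke eigenvalues}
The module $\Lambda$ may be larger than $\Lambda_\theta$, and may include lifts from other groups $H'$. The next
lemma finds a part on which they agree.

\begin{lem}\label{idem}
For some $U$ there is an idempotent integral Hecke operator $\varepsilon$ at $S$, acting on $M^U$, with adjoint
$\varepsilon^*$, such that $\varepsilon\Lambda=\varepsilon\Lambda_\theta\ne0$ and
$\varepsilon^*\Lambda=\varepsilon^*\Lambda_\theta$.
\end{lem}
\begin{proof}
Let $p\in S\setminus\{q\}$. Then $H(\QQ_p)=\mathrm{SO}(2,2)$, and the stabiliser $P'$ of an isotropic line has Levi
factor $\GL_1\times\mathrm{SO}(1,1)$. We have $\pi_p\subset\Ind_{P'}(\chi_1\otimes\chi_2)$, with $\chi_i$ unramified.
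If $p\mid N$, then $\chi_2^2=1$ and $\chi_1=\chi_2|\cdot|$, and this is the only exponent of $\pi_p$. Otherwise
$\chi_1(p)=\alpha_p\beta_p$ and $\chi_2(p)=\alpha_p/\beta_p$, and the other three exponents have first entries
incongruent to $\chi_1$. In both cases, since $n\geq3$,
\begin{equation}\label{gen}
\chi_1\not\equiv|\cdot|^{2-n},\qquad\chi_1\not\equiv|\cdot|^{n-1},\qquad
\chi_2\not\equiv|\cdot|^{\pm(n-1)}\pmod\lambda .
\end{equation}
Let $P\subset\Sp_{2n}$ be the parabolic with Levi factor $\GL_1\times\Sp_{2n-2}$. For an admissible $X$, take the
vectors in the Jacquet module $r_P(X)$ fixed by $\ZZ_p^\times$ and by the kernel of
$\Sp_{2n-2}(\ZZ_p)\to\Gamma_p=\Sp_{2n-2}(\FF_p)$. Let $\JJ_p(X)$ be the part of this space on which the eigenvalues of
$p\in\GL_1$ are congruent to $\chi_1(p)$. At $q$, let $\JJ_q(X)$ be the vectors fixed by the kernel of
$G(\ZZ_q)\to\Gamma_q=\U_n(\FF_q)$. Let $\JJ$ be the composite of these exact functors.

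For $p\in S$, let $Y_p$ be the permutation representation of $\Gamma_p$ on isotropic lines. Any two such lines can be
interchanged by $\Gamma_p$, so $Y_p$ is multiplicity-free, with self-dual constituents. We prove:
\begin{enumerate}
\item[(a)] $\JJ(\Lambda\otimes\CC)$ embeds in $\VV\otimes\bigotimes_{p\in S}Y_p$;
\item[(b)] $\JJ$ does not kill the image $\overline\Lambda_\theta$ of $\Lambda_\theta$ in $\Lambda\otimes\FF$.
\end{enumerate}

We use Kudla's filtrations \cite{Ku} of the Weil representation $\omega_p$, for $p\ne q$. They come from stratifying a
Schwartz space, and are equally valid over $\FF$. Let $\omega'$ be the Weil representation of
$\mathrm{SO}(1,1)\times\Sp_{2n-2}$, and $\omega''=C_c^\infty(\GL_1)\otimes\omega'$. Then $r_P(\omega_p)$ has the submodule
$\Ind_{P'}\omega''$, and $\GL_1$ acts on the quotient by $|\cdot|^{2-n}$. Likewise $r_{P'}(\omega_p)$ has the submodule
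$\Ind_P\omega''$, and $\GL_1$ acts on the quotient by $|\cdot|^{n-1}$. By \eqref{gen}, the $\chi_2$-coinvariants $X_p$ of
$\omega'$ form a space of homogeneous functions on $\QQ_p^{2n-2}\setminus\{0\}$. Its invariants under the congruence
subgroup form $Y_p$.

At $q$, the unnormalised Jacquet module of $\omega_q$ for $H$ is the space of Schwartz functions on the cone $Q=0$. The
Levi factor $D_q^\times$ acts at the origin by $|\nr|^n$, and on the Jacquet module of $\pi_q$ by $|\nr|$ times an
unramified sign. These are incongruent. So, over $\CC$ or $\FF$, Frobenius reciprocity gives an injection
\begin{equation}\label{atq}
\mathrm{Hom}(\omega_q,\Pi_q\otimes\pi_q)\hookrightarrow\mathrm{Hom}(X_q,\Pi_q)
\end{equation}
for every $\Pi_q$, where $X_q$ is a space of functions on the punctured cone, homogeneous for an unramified character. As
$G(\ZZ_q)$ is transitive on isotropic lines, $\JJ_q(X_q)=Y_q$.

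For (a), Lemma \ref{cap} shows that $\Lambda\otimes\CC$ is spanned by lifts of $(f,g)$ from the groups $H'$. If $H'\ne H$,
then $B_1$ ramifies at two or more divisors of $N$, so $H'$ is anisotropic at some $p\mid N$ other than $q$. There
$\GL_1$ acts on the whole of $r_P(\omega_p)$ by $|\cdot|^{2-n}$, so $\JJ_p$ kills the lift. The lift from $H$ is a
semi-simple quotient of the tensor product of the local coinvariants $(\omega_v\otimes\pi_v)_{H(\QQ_v)}$. Infinity
contributes $\VV$ once, by \eqref{harm}. Each prime outside $S$ contributes one spherical line, by Howe duality
\cite{GT}. For $p\in S\setminus\{q\}$, the first filtration and our description of the exponents show that $\JJ_p$ of
the coinvariants is a quotient of $Y_p$. At $q$ use \eqref{atq}.

For (b), $\overline\Lambda_\theta$ has finite length, and is non-zero by Proposition \ref{prim}. Let
$\bigotimes\overline\Pi_p$ be an irreducible quotient. For each $p\in S$ there is a non-zero map
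$\omega_p\to\overline\Pi_p\otimes\overline\pi_p$ over $\FF$. By \eqref{atq}, $\overline\Pi_q$ is a quotient of $X_q$. For
$p\ne q$, the second filtration and \eqref{gen} show that $\overline\Pi_p$ is a quotient of
$\Ind_P(\chi_1^{-1}\otimes X_p)$. By second adjointness, $r_P(\overline\Pi_p)$ contains a non-zero quotient of
$\chi_1\otimes X_p$. Non-zero quotients of $X_p$ or $X_q$ have Iwahori-fixed vectors, so (b) follows.

Choose an irreducible representation $Y$ of $\prod\Gamma_p$ occurring in $\JJ(\overline\Lambda_\theta)$. By Jacquet's lemma,
$\JJ_p(X)$ is cut out, at a suitable level, by an idempotent integral polynomial in the Hecke operator of
$\diag(p,1,\dots,1,p^{-1})$. The adjoint idempotent is the corresponding one for the opposite parabolic, and a Weyl element
identifies its image with $\JJ_p(X)$ too. Let $\varepsilon$ cut out the $Y$-isotypic part of $\JJ$. Since $Y$ is self-dual,
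(a) shows that $\varepsilon\Lambda$ and $\varepsilon^*\Lambda$ are both lattices in $\VV\otimes Y$, which is irreducible modulo
$\lambda$. The stable submodules $\varepsilon\Lambda_\theta$ and $\varepsilon^*\Lambda_\theta$ have non-zero image modulo
$\lambda$, so they are the whole lattices.
\end{proof}

\begin{prop}\label{cong}
Let $U$ be as in Lemma \ref{idem}. If $\Delta\in\TT$ is killed by every system of eigenvalues except $\theta_0$, then
$\theta_0(\Delta)\in Z_s\,c(f)^2c(g)\Lalg(t)\,\OO$.
\end{prop}
\begin{proof}
Take $F\in\varepsilon\Lambda_\theta$ non-zero modulo $\lambda$, and an integral $F'\in M^U$ with $\langle F',F\rangle=1$. Extend
$\Delta$ by zero to the other local components. Then $\Delta F'\in\Lambda$, so $\varepsilon^*\Delta F'\in\Lambda_\theta$. Now
$$\theta_0(\Delta)=\langle F',\Delta F\rangle=\langle\varepsilon^*\Delta F',F\rangle,$$
and Proposition \ref{norm} applies.
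\end{proof}

\begin{proof}[Proof of the Theorem]
Apply Proposition \ref{cong} to the element $\Delta$ of Proposition \ref{selmer}, and cancel $Z_s\,c(f)c(g)$. This gives
$$\ord_\lambda\bigl(c(f)\Lalg(t)\bigr)\le\len H^1_f(\QQ,A_\lambda(t^*))+\ord_\lambda(\kappa_s).$$
By \S2, the Selmer group at $t$ has the same length.
\end{proof}

The congruence itself involves no condition on $\kappa_s$.
\begin{cor}
Under the hypotheses of the Theorem, suppose that $\ord_\lambda(c(f)\Lalg(t))>0$. Then there is $\Pi$ in $M$, congruent to the
lift of $(f,g)$, such that $\rho_\Pi$ does not contain $E_\lambda(s-1)$. In particular $\Pi$ is not a theta lift from any $H'$,
and for all $p\notin S\cup\{\ell\}$,
$$\operatorname{tr}\rho_\Pi(\mathrm{Frob}_p)\equiv p^{-(k'+k-2)/2}a_p(f)a_p(g)+\sum_{|j|<s}p^j\pmod\lambda .$$
\end{cor}
\begin{proof}
Otherwise Lemma \ref{cap} applies to every $\Pi$ congruent to $\theta_0$. Proposition \ref{cong} then applies to the element
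$\Delta_2$ in the proof of Proposition \ref{selmer}, for which $\theta_0(\Delta_2)=c(f)c(g)$. Since $Z_s\in\OO$, this contradicts
the hypothesis. The congruence is read off from \eqref{param}.
\end{proof}

\begin{remar}
Two things separate the Theorem from the $\lambda$-part of \cite[Conjecture 3.1]{BDS}, apart from the term $\kappa_s$. One is the
reverse inequality. The other is the case $s=1$. There $n=2$, so no Eisenstein factor is available in Lemma \ref{pencil}, and our
proof of Proposition \ref{prim} does not apply.
\end{remar}

\end{document}
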